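\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ql}{\overline{\mathbf Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Os}{\mathscr O}
\newcommand{\Ss}{\mathscr S}
\newcommand{\B}{\mathsf B}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Hec}{\mathrm{Hec}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Weil}{\mathrm{Weil}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
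\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spe}{sp}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}
\numberwithin{equation}{section}

\title{A short proof of the spectral decomposition of genuine cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's Langlands parametrization for covers of reductive groups over global function fields, and of the twisted geometric Satake equivalence on which it rests.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

V.~Lafforgue \cite{Laf} attached Langlands parameters to cusp forms on reductive groups over function fields, and indicated how covering groups might be treated. Zhao \cite{Zh} carried this out for all covers defined by \'etale levels. Most of his work goes into the twisted geometric Satake equivalence, in whose earlier proofs he found gaps.

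This article proves both of his theorems, in the same generality, by a shorter route.

\subsection{Spectral decomposition}

\begin{void}\label{setting}
Fix a finite field $k$ and a smooth projective geometrically connected curve $X$ over it, with function field $F$. Fix a nonempty finite subscheme $D$, with complement $U$. Let $G$ be a smooth affine group scheme over $X$ with connected fibers, reductive over $U$. Let $\ell$ be a prime invertible in $k$, and let $A\subset\Ql^\times$ be a finite subgroup of order invertible in $k$.

An \emph{\'etale level} is a pointed morphism $\mu:\B G\to\B^4A(1)$, which we take over $U$. It determines a cover of the ad\`elic group, a dual group $H$, and an extension ${}^LH$ of $\pi_1(U)$ by $H(\Ql)$. After choosing a central lattice $\Xi$, we have a space of genuine cusp forms of level $D$. Each representation $V$ of the local $L$-group ${}^LH_x$ at a closed point $x\in U$ gives a Hecke operator $h_{V,x}$ on this space. These definitions are recalled in \S\ref{sec-dual} and \S\ref{sec-prep}; see Remark \ref{rem-sign} for the sign of $h_{V,x}$.
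\end{void}

\begin{thmx}\label{A}
There is a canonical decomposition
$$
\mathrm{Fun}_{\mathrm{cusp}}(\widetilde{\Bun}_{G,D}/\Xi,\Ql)=\bigoplus_{[\sigma]}\mathbf H_{D,[\sigma]}
$$
of the space of genuine cusp forms, indexed by $H(\Ql)$-conjugacy classes of continuous sections $\sigma:\pi_1(U)\to{}^LH$, with the following properties.
\begin{enumerate}
\item Each $\sigma$ is semisimple and is defined over a finite extension of $\mathbf Q_\ell$.
\item The operator $h_{V,x}$ acts on $\mathbf H_{D,[\sigma]}$ by the scalar $\Tr(\sigma(\Fr_x)\mid V)$.
\item The decomposition is compatible with enlarging $D$.
\end{enumerate}
\end{thmx}

For split $G$, the union over all $D$ is the form of the theorem given in the introduction of \cite{Zh}.

\subsection{Geometric Satake equivalence}

\begin{void}
For the local theorem, $X$ is any smooth curve over any field, and $G$ is a reductive group scheme over $X$ with a level $\mu$. The level gives a gerbe on the local Hecke stack over $X^I$, and hence a category ${}^+\Sat_{G,I}$ of twisted perverse sheaves. It also gives a twist $\nu+\vartheta$ of the category of representations of $H$.
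\end{void}

\begin{thmx}\label{B}
For every finite set $I$, there is a canonical symmetric monoidal equivalence
$$
{}^+\Sat_{G,I}\simeq\Rep_{H^{\boxtimes I},(\nu+\vartheta)^{\boxplus I}}.
$$
\end{thmx}

\begin{void}
Four steps are hard in the twisted setting: semisimplicity, the grading needed to define a fiber functor, the root datum, and the pinning. We settle them with two observations.

The first is that each weight space of a standard sheaf is a top-degree cohomology group with coefficients of finite order. Whatever the coefficients are, such a group is pure. Gabber's theorem then forces the standard sheaf to be simple.

The second is that $\mu$ extends to a group $G\rtimes T'$, where $T'$ is a torus that supplies the fundamental weights of $H$. For this group, the grading follows from a vanishing statement for tori. The roots are then forced by integrality, and the pinning is read off from two extremal weight lines.
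\end{void}

\subsection{Cohomology of Shtukas}

\begin{void}
The global argument follows \cite{Laf}, with one economy. We obtain finiteness from Lafforgue's $S$-operators themselves. We therefore need no Hecke correspondences between stacks of Shtukas, and the identity ``$S=T$'' is needed only on functions. There it is the computation of the local terms of Frobenius on the affine Grassmannian.
\end{void}

\subsection{Convention}

\begin{void}
Gerbes are banded by $A$ and written additively. A twisted sheaf is a sheaf on the gerbe on which $A$ acts by its tautological character. Gerbes are \'etale locally trivial, so \'etale-local facts about sheaves hold for twisted sheaves. Frobenius elements are geometric.

From \cite{Zh} we take only definitions. From its prequel \cite{Zh22} we take two facts about levels that are needed to define ${}^LH$. The other results we quote involve no twisting, and are stated where they are used.
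\end{void}

\part{Geometric Satake equivalence}

\section{The Satake category}

In this part, $X$ is a smooth curve over a field $k$, and $G$ is reductive over $X$ with level $\mu$. Coefficients lie in a finite extension $E$ of $\mathbf Q_\ell$ containing $A$, and a half Tate twist is fixed. This section adapts the formal constructions of \cite{MV} to twisted sheaves.

\subsection{The local gerbe}

\begin{void}\label{levels}
Write $\Lambda$, $\Lambda_\sco$, $\Lambda_\ad$ for the cocharacter lattices of $G$, $G_\sco$, $G_\ad$. Simple coroots are denoted by $\alpha$, and simple roots by $\check\alpha$. A quadratic form $Q:\Lambda\to A(-1)$ with bilinear form $b$ is \emph{strict} if
$$
b(\alpha,\lambda)=Q(\alpha)\langle\check\alpha,\lambda\rangle
$$
for all $\alpha$ and $\lambda$. We write $\Lambda^\sharp$ for the kernel of $b$.

Levels are classified as follows \cite[Proposition 5.1.11]{Zh22}. Every level has a strict form. Levels with a given strict form exist \'etale locally, and form a torsor under the sheaf of $\Z$-linear maps $\pi_1G\to\B^2A$.

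Suppose that a torus $T'$ acts on $G$ through a maximal torus of $G_\ad$. Then $\pi_1(G\rtimes T')=\pi_1G\oplus\pi_1T'$. Hence \emph{a level on $G\rtimes T'$ amounts to a level on $G$, a level on $T'$, and a strict form extending their two forms}.
\end{void}

\begin{void}
The stack $\Hec_{G,I}$ classifies modifications $P^0\sim P^1$ of $G$-bundles on the formal neighborhood of a point of $X^I$. Trivializing $P^0$ gives $\Gr_{G,I}$. We omit $I$ when it is a singleton.

The difference $\mu(P^1)-\mu(P^0)$ is a section of $A(1)[4]$ supported at the points of modification. Its trace along the curve is a gerbe $\G$ on $\Hec_{G,I}$. Since the trace is linear, $\G$ is additive under composition of modifications and under disjoint union of their supports. It is natural in $(G,\mu)$.

\'Etale locally on $X$, the group $G$ is split, the pair $(G,\mu)$ comes from a field of constants by \S\ref{levels}, and $X$ has a coordinate. Then $(\Hec_G,\G)$ is a product with $X$. We call this the \emph{constant case}.
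\end{void}

\subsection{Fusion and duality}

\begin{void}\label{fusion}
Let $\Sat_{G,I}$ be the category of twisted complexes on $\Hec_{G,I}$ with bounded support whose pullbacks to $\Gr_{G,I}$ are perverse and universally locally acyclic (ULA) over $X^I$. We use two results of \cite[Theorems 6.7, 6.8]{HS}, valid over a smooth base. Relative perverse truncation preserves the ULA property. Restriction of ULA perverse sheaves to a dense open subset of the base is fully faithful.

Given $\A_1,\dots,\A_n\in\Sat_{G,I}$, take their tensor product on the stack of chains $P^0\sim\cdots\sim P^n$, with independent points of modification. Push it forward along composition, and call the result $\A_1\circledast\cdots\circledast\A_n$. It is ULA by properness. On the disjoint locus it is the external product. By the two quoted results it is perverse, and it is canonically symmetric in the $\A_i$.

Its restriction to the diagonal is the convolution $\A_1\circ\cdots\circ\A_n$. So $\Sat_{G,I}$ is symmetric monoidal. We write ${}^+\Sat_{G,I}$ for the same category with its symmetry changed by the Koszul sign of the parity $\langle2\check\rho,\cdot\rangle$ of connected components.
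\end{void}

\begin{void}\label{duals}
Every object $\A$ of $\Sat_G$, or of its analogue at a geometric point, has a dual; cf.~\cite[VI.8.2]{FS}. We shall need its description.

Let $p_0,p_1$ be the two projections of the Hecke correspondence. They are proper on the support of $\A$, and $\F\circ\A=p_{1!}(p_0^*\F\otimes\A)$. Let $\mathbf D\A$ be the Verdier dual along the fibers of $p_1$. Since $\A$ is ULA, the right adjoint of $\F\mapsto\F\circ\A$ sends $\F'$ to
$$
p_{0*}\mathscr Hom(\A,p_1^!\F')=p_{0!}(\mathbf D\A\otimes p_1^*\F')=\F'\circ\A^\vee,
$$
where $\A^\vee$ is $\mathbf D\A$ with the two bundles exchanged. Hence $\A^\vee$ is dual to $\A$.

Let $Z$ be the support of $\A$ in a fiber of $p_1$. The counit $\A^\vee\circ\A\to\mathbf 1$ integrates the pairing of $\mathbf D\A$ with $\A$ over $Z$. The unit $\mathbf 1\to\A\circ\A^\vee$ is the \emph{diagonal class}
$$
\mathrm{id}_\A\in\End(\A|_Z)=H^0_{\mathrm{diag}}(Z\times Z,\A\boxtimes\mathbf D\A).
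$$
\end{void}

\subsection{Weight functors}

\begin{void}
Assume that $G$ is split, and fix $T\subset B\subset G$. Let $\varpi^\lambda:X\to\Hec_G$ be the modification $\Os\sim\Os(\lambda x)$. Let $\Hec_G^\lambda$ be its orbit, and put $\G_\lambda:=(\varpi^\lambda)^*\G$.
\end{void}

\begin{lem}\label{orbits}
If $\lambda\notin\Lambda^\sharp$, every twisted sheaf on $\Hec_G^\lambda$ vanishes. If $\lambda\in\Lambda^\sharp$, the gerbe on $\Hec_G^\lambda$ descends canonically to $\G_\lambda$, and every twisted sheaf descends to $X$.
\end{lem}

\begin{proof}
The stabilizer of $\varpi^\lambda$ is a pro-unipotent extension of a Levi subgroup $M\supset T$. Thus $\G-\G_\lambda$ corresponds to a multiplicative $A$-torsor on $M$. Such torsors form the discrete group $\Hom(\pi_1M,A(-1))\subset\Hom(\Lambda,A(-1))$. A twisted sheaf on the orbit is a sheaf on $X$ that is equivariant against this torsor. As $M$ is connected, it suffices to show that the torsor has class $b(\lambda,\cdot)$.

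Over a geometric point, $\mu|_{\B T}$ has class $Q(c)$, where $c$ is the universal Chern class. So $\mu(P(\lambda x))-\mu(P)$ has class
$$
Q(c+\lambda[x])-Q(c)=b(\lambda,c)[x]+Q(\lambda)[x]^2.
$$
Its trace is $b(\lambda,c)$.
\end{proof}

\begin{void}\label{MVfacts}
Let $S^\kappa\subset\Gr_G$ be the semi-infinite orbit through $\varpi^\kappa$, and let $\lambda$ be dominant. We use the following facts \cite[Theorem 3.2 and its proof]{MV}. The intersection $S^\kappa\cap\Gr_G^\lambda$ is empty unless $\kappa$ lies in $\lambda+\Lambda_\sco$ and in the convex hull of the Weyl orbit of $\lambda$. Its fibers over $X$ have dimension at most $\langle\check\rho,\lambda+\kappa\rangle$. If $\kappa$ is in the Weyl orbit of $\lambda$, they are affine spaces of that dimension.

Since $\mu|_B$ descends to $T$, the gerbe on $S^\kappa$ descends to $\G_\kappa$. Put
$$
\omega_\kappa(\A):=(S^\kappa\to X)_!\,\A\,[\langle2\check\rho,\kappa\rangle](\langle\check\rho,\kappa\rangle),\qquad\omega:=\bigoplus_\kappa\omega_\kappa.
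$$
We call $\kappa$ a \emph{weight} of $\A$ if $\omega_\kappa(\A)\ne0$.
\end{void}

\begin{lem}\label{exact}
For $\A\in\Sat_G$, the complex $\omega_\kappa(\A)$ is a $\G_\kappa$-twisted local system in degree $0$. It vanishes unless $\kappa\in\Lambda^\sharp$.
\end{lem}

\begin{proof}
The complex is $T$-equivariant, so the vanishing follows from Lemma \ref{orbits} for $T$. In the constant case, remove open orbits from the support one at a time. This writes $\A$ as an iterated extension of external products with local systems on $X$. Hence $\omega_\kappa(\A)$ is lisse.

To find its degree, work over a geometric point. Let $\Omega$ be the intersection of the support of $\A$ with the $\varpi^\kappa$-translate of the big cell. It is open and $T$-stable. It contains the parts of $S^\kappa$ and of the opposite orbit $S^{-,\kappa}$ that lie in the support.

A conjugate of loop rotation contracts $\Omega$ to $\varpi^\kappa$, so $R\Gamma(\Omega,A)=A$. Let $\Gm$ act through a regular dominant cocharacter. Then $H^2(\Omega/\Gm,A)=H^2(\B\Gm,A)$. After multiplying the cocharacter by $|A|$, the gerbe is therefore equivariantly trivial on $\Omega$.

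Braden's theorem \cite{Br,Ri} now applies on $\Omega$. It says that $R\Gamma_c(S^\kappa,\A)$ is dual to $R\Gamma_c(S^{-,\kappa},\mathbf D\A)$. By the dimension bounds, these lie in degrees $\le\langle2\check\rho,\kappa\rangle$ and $\le-\langle2\check\rho,\kappa\rangle$ respectively. The claim follows.
\end{proof}

\begin{void}\label{extremal}
Suppose that $\Gr_G^\lambda$ is open in the support of $\A$. The restriction of $\A$ to it has the form $\E[\langle2\check\rho,\lambda\rangle](\langle\check\rho,\lambda\rangle)$, for a $\G_\lambda$-twisted local system $\E$ on $X$. By \S\ref{MVfacts},
\begin{equation}\label{eq-extremal}
\omega_{w\lambda}(\A)=\E\quad\text{for every $w$ in the Weyl group},
\end{equation}
where $\G_{w\lambda}$ is identified with $\G_\lambda$ by Lemma \ref{orbits}. In particular, the exact functor $\omega$ is faithful.
\end{void}

\section{The dual data}\label{sec-dual}

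We recall the dual side of Theorem \ref{B} from \cite{Zh}, and relate it to $\omega$. We begin with a split group and a pair $T\subset B$.

\subsection{Definitions}

\begin{void}
Let $d_\alpha$ be the order of $Q(\alpha)$. The group $H$ is the pinned reductive group with character lattice $\Lambda^\sharp$, simple roots $\alpha^\sharp:=d_\alpha\alpha$, and simple coroots $\check\alpha/d_\alpha$. Write $T_H$ for its maximal torus and $\Lambda^\sharp_\sco$ for its root lattice. The character group of its center is $\hat Z_H=\Lambda^\sharp/\Lambda^\sharp_\sco$.

The pullback of $\mu$ to $T^\sharp:=\Lambda^\sharp\otimes\Gm$ is additive, that is, $\mathbb E_\infty$-monoidal \cite[Proposition 4.6.2]{Zh22}. Let $\Psi$ be the Kummer class on $\B\Gm$. Additive maps $\nu,\vartheta:\Lambda^\sharp\to\B^2A$ are defined by
$$
\lambda^*\mu=\nu(\lambda)\Psi+Q(\lambda)\Psi^2,\qquad\vartheta(\lambda)=Q(\lambda)\Psi(\Omega_X^{-1}).
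$$
Evaluate the first formula on $\Os(x)$ and take the trace; both operations are linear. The class $\Psi(\Os(x))$ has trace $1$, and $\Os(x)|_x=\Omega_X^{-1}|_x$. We obtain an isomorphism of additive maps
\begin{equation}\label{eq-gerbe}
\G_\lambda\simeq(\nu+\vartheta)(\lambda).
\end{equation}
\end{void}

\begin{void}\label{inner}
An inner automorphism of $G$ is canonically isomorphic to the identity on $\B G$. It therefore preserves differences of values of $\mu$. In particular it preserves $\mu$ as a pointed map, and it acts trivially on $(\Hec_G,\G)$.

This has two uses. First, it gives the \emph{Weyl isomorphisms} $\nu(w\lambda)\simeq\nu(\lambda)$. Under \eqref{eq-gerbe}, they come from isomorphisms between the points $\varpi^{w\lambda}$ and $\varpi^\lambda$ of $\Hec_G$. So they are the identifications used in \eqref{eq-extremal}.

Second, two pairs $T\subset B$ are locally conjugate, by an element unique up to $T$. By Lemma \ref{orbits} for $T$, the torus acts trivially on $\G_\lambda$ and on $\omega_\lambda$ for $\lambda\in\Lambda^\sharp$. Hence $\nu+\vartheta$ and $\omega$ are canonically independent of the pair.
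\end{void}

\begin{void}\label{trivialization}
Put $\widetilde G:=G_\sco\rtimes T_\ad$. Its coroots are $(\alpha,0)$ and its roots are $(\check\alpha,\check\alpha)$. On $\Lambda_\sco\oplus\Lambda_\ad$ we have the strict form
\begin{equation}\label{eq-tildeQ}
\widetilde Q(\lambda,\lambda')=Q(\lambda)+\sum_\alpha n_\alpha Q(\alpha)\langle\check\alpha,\lambda'\rangle,\qquad\lambda=\sum_\alpha n_\alpha\alpha.
\end{equation}
By \S\ref{levels}, it defines a level $\widetilde\mu$ that extends $\mu|_{G_\sco}$ and is trivial on $T_\ad$.

Define $\kappa_\alpha\in\Lambda_\ad$ by $\langle\check\beta,\kappa_\alpha\rangle=-d_\alpha\delta_{\alpha\beta}$. Then $(0,\kappa_\alpha)$ lies in the kernel of $\widetilde b$, and
$$
s_\alpha(0,\kappa_\alpha)=(0,\kappa_\alpha)+(\alpha^\sharp,0).
$$
The Weyl isomorphism for $\widetilde\mu$ therefore trivializes $\nu(\alpha^\sharp)$. These trivializations are, by definition, the way $\nu$ descends to $\hat Z_H$. The map $\vartheta$ descends because $Q(\alpha^\sharp)=0$.
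\end{void}

\begin{void}\label{parity}
An object of $\Rep_{H,\nu+\vartheta}$ is a finite sum, over $\chi\in\hat Z_H$, of representations of $H$ with central character $\chi$ on $(\nu+\vartheta)(\chi)$-twisted local systems. The additive structure of $\nu+\vartheta$ makes this category symmetric monoidal. The version over $X^I$ uses $H^I$ and the external sum of the twists. For nonsplit $G$, everything is defined by descent.

There are a canonical $\Z$-linear map ${}^0\nu:\hat Z_H\to\B^2A$ and a character $\epsilon:\hat Z_H\to\{\pm1\}$ with the following property \cite[\S4.8]{GL}. The maps $\nu$ and ${}^0\nu$ agree monoidally, and their symmetries differ by the Koszul sign of $\epsilon$.
\end{void}

\subsection{Monoidality}

\begin{prop}\label{monoidal}
The functor $\omega:{}^+\Sat_G\to\Rep_{T_H,\nu+\vartheta}$ is symmetric monoidal.
\end{prop}

\begin{proof}
Define $\mathrm{CT}$ over $X^n$ by pull-push along $\Gr_G\leftarrow\Gr_B\to\Gr_T$, with the same shift and twist as for $\omega$. We compare the two complexes
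$$
\mathrm{CT}(\A_1\circledast\cdots\circledast\A_n)\qquad\text{and}\qquad\bigoplus_{\kappa_1,\dots,\kappa_n\in\Lambda^\sharp}(\varpi^{\kappa_\bullet})_*\bigl(\boxtimes_i\,\omega_{\kappa_i}(\A_i)\bigr).
$$
Here $\varpi^{\kappa_\bullet}:X^n\to\Gr_T$ is given by $\Os(\sum\kappa_ix_i)$. Its gerbe is identified with $\boxplus_i\G_{\kappa_i}$ by the additivity of $\mu|_{T^\sharp}$. On the disjoint locus this is the factorization isomorphism, because only one summand is nontrivial near each $x_i$.

The second complex is ULA and perverse. So is the first. Indeed, it is computed on the space of chains of modifications of the trivial bundle. Stratify this space by the degrees $\kappa_i$ of the successive steps with respect to the induced $B$-reductions. A stratum is an iterated fibration with fibers $S^{\kappa_i}$, and it maps to the section $\varpi^{\kappa_\bullet}$. Integrating one step at a time, Lemma \ref{exact} shows that it contributes a local system in degree $0$.

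On the disjoint locus the two complexes agree by the K\"unneth formula. This agreement respects permutations up to the Koszul signs of the shifts, which are the signs built into ${}^+\Sat_G$. By full faithfulness it extends to $X^n$, together with its compatibilities. Now restrict to the diagonal and use \eqref{eq-gerbe}.
\end{proof}

\section{Semisimplicity}

In this section $G$ is split. We deduce semisimplicity from Frobenius weights.

\subsection{Standard objects}

\begin{void}
Work over a geometric point. Let $\lambda\in\Lambda^\sharp$ be dominant, and let $j$ be the inclusion of $\Gr_G^\lambda$. Trivialize $\G_\lambda$, and put
$$
\Delta_\lambda:={}^pH^0j_!E[\langle2\check\rho,\lambda\rangle](\langle\check\rho,\lambda\rangle).
$$
Define $\nabla_\lambda$ in the same way with $j_*$. Let $\IC_\lambda$ be the image of $\Delta_\lambda\to\nabla_\lambda$.
\end{void}

\begin{prop}\label{standard}
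The map $\Delta_\lambda\to\nabla_\lambda$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose first that the characteristic is positive. By \S\ref{levels}, all the data descend to a finite field. Lemma \ref{exact} gives
$$
\omega_\kappa(\Delta_\lambda)=H_c^{2n}(S^\kappa\cap\Gr_G^\lambda,\mathscr L)(n),\qquad n=\langle\check\rho,\lambda+\kappa\rangle.
$$
Here $\mathscr L$ compares two trivializations of the gerbe, so it comes from an $A$-torsor. The variety has dimension at most $n$. Hence $\omega_\kappa(\Delta_\lambda)$ is pure of Frobenius weight $0$.

Let $\mathscr K$ be the kernel of $\Delta_\lambda\to\IC_\lambda$. It equals $i_*{}^pH^{-1}i^*\IC_\lambda$, where $i$ is the inclusion of the boundary. By Gabber's theorem, $\IC_\lambda$ is pure of weight $0$. So $\mathscr K$ has weights $\le-1$ \cite[5.3.2, 5.4.1]{BBD}.

If $\mathscr K\ne0$, choose an orbit $\Gr_G^\kappa$ that is open in its support. By \eqref{eq-extremal}, $\omega_\kappa(\mathscr K)$ is nonzero of weights $\le-1$. But it embeds in $\omega_\kappa(\Delta_\lambda)$, a contradiction. Thus $\Delta_\lambda=\IC_\lambda$. Verdier duality, applied to the level $-\mu$, gives $\IC_\lambda=\nabla_\lambda$.

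In characteristic zero, \S\ref{levels} spreads the data out over a scheme \'etale over $\Z[1/\ell|A|]$. By generic base change, we may shrink it so that $\Delta_\lambda\to\nabla_\lambda$ commutes with passage to fibers. Its cone is constructible and vanishes on the closed fibers, so it is zero.
\end{proof}

\subsection{Application to the Satake category}

\begin{void}
For a $\G_\lambda$-twisted local system $\E$ on $X$, define $\IC_\lambda(\E)$ as above, with $\E$ in place of $E$. In the constant case it is $\IC_\lambda\boxtimes\E$. So it lies in $\Sat_G$, and it is both the standard and the costandard extension.
\end{void}

\begin{cor}\label{semisimple}
Every object of $\Sat_G$ is canonically a finite sum $\bigoplus_\lambda\IC_\lambda(\E_\lambda)$ over dominant $\lambda\in\Lambda^\sharp$, and morphisms are given by morphisms of the $\E_\lambda$. The same holds over a point of $X$, and for tuples $(\lambda_i)$ over the disjoint locus of $X^I$.
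\end{cor}

\begin{proof}
With $\A$, $\lambda$, $\E$ as in \S\ref{extremal}, adjunction gives maps $\IC_\lambda(\E)\to\A\to\IC_\lambda(\E)$ whose composite is the identity. Split off this summand and induct on the support. The claim about morphisms follows from the same adjunctions. On the disjoint locus the Hecke stack is a product, and the same argument applies.
\end{proof}

\section{Tannakian reconstruction}

We now prove Theorem \ref{B}. Until \S\ref{descent}, the group $G$ is split and $T\subset B$ is fixed.

\subsection{Enlarging the group}

\begin{void}\label{enlarge}
Let $\Lambda'\subset\Lambda_\ad$ be the span of the $\kappa_\alpha$. It consists of those $\lambda'$ for which $Q(\alpha)\langle\check\alpha,\lambda'\rangle=0$ for all $\alpha$. By strictness, it contains the image of $\Lambda^\sharp$. Put
$$
T':=\Lambda'\otimes\Gm,\qquad G':=G\rtimes T',\qquad Q'(\lambda,\lambda'):=Q(\lambda).
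$$
The form $Q'$ is strict, by the description of $\Lambda'$. So $\mu$ extends to a level $\mu'$ on $G'$ that is trivial on $T'$. The kernel of $b'$ is $\Lambda^\sharp\oplus\Lambda'$. Write $(H',\nu')$ for the dual data of $\mu'$.

Consider the maps
\begin{equation}\label{eq-roof}
G'\longleftarrow G_\sco\rtimes T'\longrightarrow\widetilde G.
\end{equation}
By \S\ref{levels}, the levels $\mu'$ and $\widetilde\mu$ have the same pullback to the middle group. Hence the trivialization of $\nu'(\alpha^\sharp)$ is given by the Weyl isomorphism between $(0,\kappa_\alpha)$ and $s_\alpha(0,\kappa_\alpha)$ \emph{in $G'$ itself}.
\end{void}

\begin{lem}\label{weights}
For $G'$, every weight of $\IC_\lambda$ lies in $\lambda+\Lambda_\sco^\sharp$.
\end{lem}

\begin{proof}
Suppose first that $\lambda=(0,\lambda')$ with $\lambda'\in\Lambda'$. Then $\lambda$ also lies in the kernel of $\widetilde b$. The maps \eqref{eq-roof} induce isomorphisms of adjoint groups. They therefore identify the three Schubert varieties of $\lambda$ up to universal homeomorphism, together with their gerbes and semi-infinite orbits. So we may compute the weights in $\widetilde G$.

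By \S\ref{MVfacts} and Lemma \ref{exact}, a weight has the form $\lambda+(\sum n_\alpha\alpha,0)$ and lies in the kernel of $\widetilde b$. Pair it with the fundamental coweights of $T_\ad$. By \eqref{eq-tildeQ}, this gives $n_\alpha Q(\alpha)=0$, that is, $d_\alpha\mid n_\alpha$.

In general, let $\lambda=(\lambda_0,\lambda')$, and let $\bar\lambda_0\in\Lambda'$ be the image of $\lambda_0$. The cocharacter $\gamma=(\lambda_0,-\bar\lambda_0)$ is central and lies in the kernel of $b'$. Convolution with the invertible object $\IC_\gamma$ carries $\IC_{(0,\bar\lambda_0+\lambda')}$ to $\IC_\lambda$, and shifts all weights by $\gamma$.
\end{proof}

\subsection{The Tannaka dual}

\begin{void}
By Lemma \ref{weights} and Corollary \ref{semisimple}, the category ${}^+\Sat_{G'}$ is graded by the classes of weights in $\hat Z_{H'}$. The grading is monoidal because $\omega$ is. We may therefore change the symmetry by the Koszul sign of $\epsilon$.

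Working locally, take $X$ connected and trivialize the $\Z$-linear map ${}^0\nu'+\vartheta$ on $\hat Z_{H'}$. Then $\omega$ becomes a symmetric monoidal functor to ordinary local systems graded by $\Lambda^\sharp\oplus\Lambda'$.

Fix a geometric point $\bar x$. By Corollary \ref{semisimple}, objects at $\bar x$ extend to $X$, and their morphisms are stalks of local systems. So the Satake category at $\bar x$ inherits the symmetry. It is rigid by \S\ref{duals}, and $\omega_{\bar x}$ is a fiber functor. Let $\check G$ be its Tannaka group over $E$. The grading of $\omega$ gives a map $T_{H'}\to\check G$.
\end{void}

\begin{prop}\label{rootdatum}
The group $\check G$ is connected reductive with maximal torus $T_{H'}$. It has the same based root datum as $H'$.
\end{prop}

\begin{proof}
We begin as in \cite[\S7]{MV}. By \eqref{eq-extremal}, $\IC_{\lambda+\kappa}$ is a summand of $\IC_\lambda\circ\IC_\kappa$. Hence the category has a tensor generator, and the powers of any nontrivial simple object contain infinitely many simple objects. Together with semisimplicity, this shows that $\check G$ is connected reductive \cite[2.20--2.23]{DM}.

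Every character of $T_{H'}$ is an extremal weight, so $T_{H'}$ embeds in $\check G$. The representation ring of $\check G$ injects into that of $T_{H'}$, so the torus is maximal.

Order the weights by a generic linear form that is positive on the $\alpha$. The highest weight of $\IC_\lambda$ is then $\lambda$. Thus $\check G$ and $H'$ have the same dominant chamber, and the simple coroots of $\check G$ are positive multiples of the $\check\alpha$.

Let $\lambda$ be strictly dominant, and consider the differences between $\lambda$ and the weights of $\IC_\lambda$. By representation theory, they include the simple roots of $\check G$ and lie in the cone spanned by them. By \S\ref{MVfacts} and \eqref{eq-extremal}, they span the same cone as the $\alpha$. So the simple roots of $\check G$ are $c_\alpha\alpha$ with $c_\alpha>0$. The corresponding coroots must be $\check\alpha/c_\alpha$.

Lemma \ref{weights} gives $c_\alpha/d_\alpha\in\Z$. Pairing the coroot with the character $(0,\kappa_\alpha)$ gives $d_\alpha/c_\alpha\in\Z$. Hence $c_\alpha=d_\alpha$.
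\end{proof}

\begin{void}[Pinning]
Put $\kappa:=(0,\kappa_\alpha)$. Let $\A$ be the intersection complex of the orbit through $\varpi^\kappa$. It corresponds to the irreducible representation with lowest weight $\kappa$, and $\langle\check\alpha/d_\alpha,\kappa\rangle=-1$. So the root space of $\alpha^\sharp$ maps isomorphically onto the line
$$
\Hom(\omega_\kappa(\A),\omega_{s_\alpha\kappa}(\A))_{\bar x}.
$$

By \eqref{eq-extremal}, these two weight spaces are identified along the Weyl isomorphism $\G_\kappa\simeq\G_{s_\alpha\kappa}$. By \S\ref{enlarge}, that is the isomorphism used to descend $\nu'$ to $\hat Z_{H'}$. So they are canonically isomorphic as ordinary local systems on $X$. Let $e_\alpha$ be the root vector that induces this isomorphism. The $e_\alpha$ pin $\check G$, and thus identify it with $H'$.

Monodromy gives an action of $\pi_1(X,\bar x)$ on $\check G$. It fixes $T_{H'}$ and each $e_\alpha$, so it is trivial. Hence $H'$ acts on each local system $\omega(\A)$, and $\omega$ lifts to a functor to $\Rep_{H'}$. This functor sends $\IC_\lambda(\E)$ to $V_\lambda\otimes\E$, where $V_\lambda$ is irreducible of highest weight $\lambda$. By Corollary \ref{semisimple}, it is an equivalence. Restoring the twists gives
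\begin{equation}\label{eq-prime}
{}^+\Sat_{G'}\simeq\Rep_{H',\nu'+\vartheta}.
\end{equation}

The action of $H'$ on $\omega$ is determined by the grading and the operators $e_\alpha$. These do not depend on $\bar x$. They also do not depend on the trivialization of ${}^0\nu'+\vartheta$, since any two trivializations are locally isomorphic. Thus \eqref{eq-prime} is natural in $(G,\mu,B,T)$.
\end{void}

\subsection{Proof of Theorem \ref{B}}\label{descent}

\begin{void}
Up to nilpotents, $\Gr_G$ is a union of components of $\Gr_{G'}$. By Corollary \ref{semisimple}, restriction identifies the objects of ${}^+\Sat_{G'}$ supported on it with ${}^+\Sat_G$. These are the objects with weights in $\Lambda^\sharp\oplus0$. On the dual side, they are the representations of the quotient $H$ of $H'$.

We obtain an equivalence ${}^+\Sat_G\simeq\Rep_{H,\nu+\vartheta}$ lifting $\omega$. By naturality and \S\ref{inner}, it does not depend on $T\subset B$. It therefore descends to nonsplit $G$. By Corollary \ref{semisimple} and Galois descent, it also induces an equivalence over each closed point of $X$.
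\end{void}

\begin{void}
For general $I$, work locally on each factor of $X^I$. Send $(\boxtimes_iV_{\lambda_i})\otimes\E$ to $(\circledast_i\IC_{\lambda_i})\otimes\E$. On the disjoint locus this is a symmetric monoidal equivalence, by Corollary \ref{semisimple}. Restriction to that locus is fully faithful on both sides. So our functor is symmetric monoidal and fully faithful, and it glues.

Let $\A\in\Sat_{G,I}$, and let $\E$ be the coefficient of $\boxtimes_i\IC_{\lambda_i}$ in $\A$ on the disjoint locus. There, $\mathbf 1\otimes\E$ is a summand of $\A\circ(\circledast_i\IC_{\lambda_i}^\vee)$. By full faithfulness, the summand extends to $X^I$. The extension is ULA and supported on the unit section, so $\E$ extends to a local system on $X^I$. This proves essential surjectivity.\qed
\end{void}

\part{Global function fields}

\section{Preparation}\label{sec-prep}

We return to \S\ref{setting} and apply Part 1 to the curve $U$. This section recalls the objects in Theorem \ref{A} and proves two facts about Hecke operators.

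\subsection{Automorphic forms}

\begin{void}
For $P\in\Bun_{G,D}$, lift the level structure to the formal neighborhood of $D$. This trivializes $\mu(P)$ around $D$, so we may take its trace $\G(P)$ along $X$. The lifts form a torsor under a pro-unipotent group, so $\G$ is a gerbe on $\Bun_{G,D}$. The local trace is the restriction of the global one, whence
\begin{equation}\label{eq-global}
\G(P^1)-\G(P^0)=\G(P^0\sim P^1).
\end{equation}

Write $\tau$ for pullback by the Frobenius of the test scheme. A trivialization $s$ of $\G(P)$ gives a trivialization ${}^\tau s$ of $\G({}^\tau P)$. If $P$ is rational, the isomorphisms ${}^\tau s\simeq s$ form an $A$-torsor that does not depend on $s$. This defines the cover $\widetilde{\Bun}_{G,D}$ of $\Bun_{G,D}(k)$.

A \emph{genuine function} is a section of the associated line bundle. We use the convention under which Frobenius traces of twisted sheaves are genuine. The same construction on $\Hec_{G,x}$ defines the genuine spherical Hecke algebra at $x$. By \eqref{eq-global}, it acts by
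$$
(f\star h)(P)=\sum_{P'\sim P}f(P')\,h(P'\sim P).
$$
\end{void}

\begin{void}\label{center}
Let $Z^\sharp$ be the torus whose cocharacters are the central elements of $\Lambda^\sharp$. By \S\ref{levels}, the pullback of $\mu$ to $G\times Z^\sharp$ is the sum of its restrictions to the factors. So the ad\`elic cover $\widetilde Z^\sharp$ acts on $\widetilde{\Bun}_{G,D}$. The group $\Xi$ is a cocompact lattice in $Z^\sharp(F)\backslash\widetilde Z^\sharp$.

The groupoid $\widetilde{\Bun}_{G,D}$ is a finite union of ad\`elic quotients of covers of inner forms of $G$. A genuine function is \emph{cuspidal} if all its proper constant terms vanish on each of them. Cusp forms are supported on a fixed finite set modulo $\Xi$ \cite[I.2.9]{MW}.

Let $C_c$ be the space of finitely supported $E$-valued genuine functions on $\widetilde{\Bun}_{G,D}/\Xi$. Let $C\subset C_c$ be the finite-dimensional subspace of cusp forms.
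\end{void}

\subsection{Hecke operators}

\begin{void}\label{super}
The map ${}^0\nu+\vartheta$ defines a $Z_H$-gerbe on $U$. The group ${}^LH$ is the pushout of its fundamental group along $Z_H\to H$. Thus $\Rep({}^LH)=\Rep_{H,{}^0\nu+\vartheta}$. We take $E$ large enough that ${}^LH$ is pulled back from an algebraic group $L$ over $E$. Here $L$ is an extension of a finite quotient $\Gamma$ of $\pi_1(U)$ by $H$.

Put $z:=\epsilon\cdot(-1)^{2\check\rho}$, a central element of $L$ with square $1$. For $V\in\Rep({}^LH)$, let $\Ss_V$ be its Satake sheaf, regarded as a \emph{super} sheaf with parity $z$. By Theorem \ref{B} and \S\ref{parity}, the functor $V\mapsto\Ss_V$ is symmetric monoidal for the unmodified fusion product.

We use the same convention for $V\in\Rep({}^LH_x)$, and define $h_{V,x}$ as the supertrace of Frobenius on $\Ss_V$.
\end{void}

\begin{rem}\label{rem-sign}
In \cite{Zh}, $h_{V,x}$ is written as a trace of Frobenius. It has to be read as this supertrace. For example, take $\mathrm{GL}_2$, the trivial level, and the standard representation. The supertrace is the classical normalized operator, and the plain trace is its negative. By Chebotarev's theorem, two parameters cannot have opposite traces at all $x$.

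Apart from this sign, $h_{V,x}$ involves no choice, since a spherical function is determined by its constant term.
\end{rem}

\begin{void}\label{huv}
Let $v\in U(\bar k)$ lie over $x$, let $V\in\Rep(L)$, and let $u\in\End(\Ss_V|_v)=\End_H(V)$. Write $h_{V,u,v}$ for the supertrace of $\Fr_x\circ u$ on the stalks of $\Ss_V$. It belongs to the spherical Hecke algebra at $x$.

These functions recover all the operators of Theorem \ref{A}. Indeed, let $V'$ be an irreducible representation of ${}^LH_x$ over $\Ql$. After an unramified twist, it factors through the image of ${}^LH_x$ in $L$. By induction to $L$, it is then the image of a projector $u$ in some $V\otimes\Ql$. In that case $h_{V',x}=h_{V,u,v}$.
\end{void}

\begin{lem}\label{span}
The functions $h_{V,u,v}$ span the spherical Hecke algebra at $x$.
\end{lem}

\begin{proof}
Double cosets are indexed by Frobenius-fixed dominant coweights $\lambda$. By the proof of Lemma \ref{orbits}, the group $T(k_x)$ acts on the line of values at $\varpi^\lambda$ by the trace function of the character sheaf $b(\lambda,\cdot)$. By Lang's theorem, this character is trivial only if $\lambda\in\Lambda^\sharp$. So genuine functions are supported on such $\lambda$.

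For such a $\lambda$, choose $V$ containing $V_\lambda$. Choose $u$ supported on the $\lambda$-isotypic part, with $\Fr_x\circ u$ of nonzero trace on the highest weight space. Then $h_{V,u,v}$ is nonzero at $\lambda$ and is supported on coweights $\le\lambda$. The lemma follows by triangularity.
\end{proof}

\begin{lem}\label{cusp}
If $f\in C_c$ generates a finite-dimensional module over the spherical Hecke algebra at some $x\in U$, then $f$ is cuspidal.
\end{lem}

\begin{proof}
We adapt \cite[Lemme 8.25]{Laf}. Suppose that $f$ has a nonzero constant term $f_N$ along a proper parabolic $\mathsf P$ with radical $N$. By the Iwasawa decomposition, there is an ad\`ele $g$, trivial at $x$, such that $p\mapsto f_N(pg)$ is nonzero on the cover of $\mathsf P(F_x)$.

Let $\delta$ be the modulus character of $\mathsf P$. Up to normalization, $\log\delta(p)$ is the degree of a subbundle of the adjoint bundle. As $f$ has finite support, $\delta$ attains a maximum $m(f)$ on the support of $p\mapsto f_N(pg)$.

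Put $K:=G(\Os_x)$. Choose a rational cocharacter in $\Lambda^\sharp$ defining $\mathsf P$ over $\Os_x$. Let $t$ be its value on a uniformizer, so that $\delta(t)<1$. By Lemma \ref{orbits}, there is a nonzero genuine $h$ supported on $Kt^{-1}K$. Then
$$
(f\star h)_N(pg)=\sum_{y\in KtK/K}f_N(pyg)\,h(y^{-1}),
$$
with representatives $y\in\mathsf P(F_x)$.

By the description of $S^\kappa\cap\Gr_G^\lambda$ in \S\ref{MVfacts}, we have $\delta(y)\ge\delta(t)$, with equality exactly on $N(\Os_x)tK$. The terms where equality holds are all equal, since the cover splits uniquely over $N(\Os_x)$. Hence $m(f\star h)=m(f)/\delta(t)>m(f)$. The functions $f\star h^n$ are therefore linearly independent, a contradiction.
\end{proof}

\section{Spectral decomposition}

In this section we construct Galois representations from the cohomology of Shtukas and prove Theorem \ref{A}.

\subsection{Cohomology of Shtukas}

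\begin{void}
For $I=\{1,\dots,n\}$, the stack $\Sht^I$ classifies chains
$$
{}^\tau P^n=P^0\overset{x_1}\sim P^1\overset{x_2}\sim\cdots\overset{x_n}\sim P^n
$$
in $\Bun_{G,D}$, with legs $x_i\in U$. Its bounded parts are Deligne--Mumford stacks locally of finite type \cite[Proposition 2.16]{Va04}, \cite[\S12.3]{Laf}.

Let $V_1,\dots,V_n\in\Rep(L)$. Choose local trivializations $s_i$ of $\G(P^i)$ for $i\ge1$, and put $s_0:={}^\tau s_n$. By \eqref{eq-global}, the pullback of $\Ss_{V_i}$ along the $i$th step becomes an ordinary complex $\Ss_{V_i}(s_{i-1},s_i)$. The product
\begin{equation}\label{eq-coefficient}
\bigotimes_i\Ss_{V_i}(s_{i-1},s_i)
\end{equation}
does not depend on the $s_i$. Indeed, each $s_i$ occurs once with each sign, and Frobenius acts trivially on the \'etale site.

The complex \eqref{eq-coefficient} is $\Xi$-equivariant. By \S\ref{center}, tensoring with a $Z^\sharp$-bundle is an automorphism of $(\Hec_{G,I},\G)$. A local trivialization of the bundle identifies this automorphism with the identity. The resulting isomorphism of Satake sheaves is independent of the trivialization, because $L^+Z^\sharp$ is connected. An element of $\Xi$ also provides an isomorphism ${}^\tau s\simeq s$ for the gerbe of its $Z^\sharp$-bundle, so the relation $s_0={}^\tau s_n$ is preserved.

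Let $\Hs_{I,\boxtimes V_i}$ be the degree-$0$ compactly supported direct image of \eqref{eq-coefficient} along $\Sht^I/\Xi\to U^I$. It is an ind-constructible sheaf. Taking sums and summands defines $\Hs_{I,W}$ for all $W\in\Rep(L^I)$.
\end{void}

\begin{void}\label{properties}
As in \cite[\S\S3--4]{Laf}, these sheaves have the following structures.
\begin{enumerate}
\item We have $\Hs_{\emptyset,\mathbf 1}=C_c$ by definition. The functor $W\mapsto\Hs_{I,W}$ is $\Rep(\Gamma^I)$-linear by the projection formula.
\item \emph{Fusion.} For a map $I\to I'$, the restriction of $\Hs_{I,W}$ to $U^{I'}$ is $\Hs_{I',W}$, compatibly with composition. Indeed, forgetting the intermediate bundles carries \eqref{eq-coefficient} to the pullback of $\circledast_i\Ss_{V_i}$, by proper base change. Now apply \S\ref{fusion} and \S\ref{super}. In particular, the order of the legs does not matter.
\item \emph{Partial Frobenii.} The rotation
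$$
(P^0\sim\cdots\sim P^n)\longmapsto({}^\tau P^{n-1}\sim P^0\sim\cdots\sim P^{n-1})
$$
lies over the Frobenius $\Fr_n$ of the last leg. It induces an equivalence of \'etale sites, since its $n$th iterate is the Frobenius. It preserves \eqref{eq-coefficient}, as one sees by rotating the $s_i$ as well. We obtain $\varphi_i:\Fr_i^*\Hs_{I,W}\simeq\Hs_{I,W}$ for each $i$.

Rotating several legs in turn is the same as rotating their composite. So the $\varphi_i$ commute, they multiply under fusion, and their product is the total Frobenius.
\end{enumerate}
From now on we pull back to $\bar k$.
\end{void}

\subsection{The $S$-operators}

\begin{void}
Let $(V,u,v)$ be as in \S\ref{huv}, and let $d$ be the degree of $v$. Following \cite[\S6]{Laf}, we define an endomorphism $S_{V,u,v}$ of $\Hs_{I,W}$ in three steps. Create two new legs $a,b$ at $v$, using $u:\mathbf 1\to\Ss_V\circ\Ss_{V^*}$. Apply $\varphi_a^d$. Annihilate the two legs using the counit. We omit $u$ when it is the identity.

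This operator involves only the new legs. It therefore commutes with morphisms in $W$, with fusion, with the $\varphi_i$, and with every other such operator. So the polynomial $E$-algebra $\TT$ on the symbols $S_{V,u,v}$ acts on all the $\Hs_{I,W}$. By fusion, $S_{V\otimes V',v}=S_{V,v}S_{V',v}$.
\end{void}

\begin{prop}\label{ST}
For $f\in C_c$, we have $S_{V,u,v}f=f\star h_{V,u,v}$.
\end{prop}

\begin{proof}
We use the following fact \cite[\S\S2.1--2.2]{Va07}. Let $\A$ be a complex on a variety $Z$ defined over a finite field, and let $\phi:\Fr^*\A\to\A$ be a morphism. Pull back the diagonal class along $(\Fr,\mathrm{id}):Z\to Z\times Z$, apply $\phi$, and pair $\A$ with $\mathbf D\A$. The result is supported on the rational points, and its value at a point is the trace of $\phi$ on the stalk. This statement is \'etale local at that point.

Fix $P\in\Bun_{G,D}(k)$. Let $Z$ be the support of $\A:=\Ss_V$ in the space of modifications at $x$ that end in $P$. It is a projective variety over $k_x$. For a point $g$ of $Z$ over $v$, write $g_j:={}^{\tau^j}g$, a modification at $\Fr^j(v)$. Write $P(g_i,\dots,g_j)$ for the bundle obtained from $P$ by making the listed modifications at their distinct points.

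By \S\ref{duals}, annihilation followed by evaluation at $P$ is integration over the family of Shtukas
$$
P\overset{b}\sim P(g_0)\overset{a}\sim P,\qquad g\in Z.
$$
Rotate the leg $a$ a total of $d$ times, moving it past the disjoint leg $b$ between rotations. The family becomes
$$
P(g_1,\dots,g_d)\overset{a}\sim P(g_1,\dots,g_{d-1})\overset{b}\sim P(g_0,\dots,g_{d-1}).
$$

Near $v$, the middle bundle is $P$, and the outer bundles are $g_d$ and $g_0$. So the map from this family to the local convolution stack factors through $(\Fr_x,\mathrm{id}):Z\to Z\times Z$. By \S\ref{duals}, the class created from $f$ therefore restricts to the pullback of the diagonal class, composed with $u$. This class is supported where $g_d=g_0$. At such a point it is multiplied by $f(P')$, where $P':=P(g_0,\dots,g_{d-1})$.

Trivialize $\G(P)$ over $k$, and trivialize the gerbe of $Z$ on an \'etale neighborhood of $g$ with the same residue field. By \eqref{eq-global}, this trivializes the gerbe of every bundle above, compatibly with $\tau$. The rotation isomorphism then becomes the usual map $\Fr_x^*\A\to\A$.

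By the quoted fact, $g$ contributes $f(P')$ times the trace of $\Fr_x\circ u$ on $\A_g$. Exchanging the two legs adds the sign of the parity of $V$, so this trace is the supertrace. Summing over $g\in Z(k_x)$ gives the result.
\end{proof}

\begin{lem}\label{CH}
Suppose that the leg $i$ carries a representation $V$ of dimension $r$. Let $v$ have degree $d$. On the locus $x_i=v$, we have
$$
\sum_{m=0}^r(-1)^mS_{\wedge^{r-m}V,v}\,\varphi_i^{dm}=0.
$$
The constant term is invertible, with inverse $S_{\det V^*,v}$.
\end{lem}

\begin{proof}
This is the Cayley--Hamilton argument of \cite[\S7]{Laf}. Define an operator $B_m$ as follows. Create $m$ pairs $(V,V^*)$ at $v$, and apply $\varphi^d$ to each new $V$-leg. Apply $\frac1{m!}\sum_s\mathrm{sgn}(s)s$, where $s$ permutes these $m$ legs and the leg $i$. Then annihilate the $m$ pairs.

The permutations fixing $i$ contribute $S_{\wedge^mV,v}$. Suppose instead that $s$ moves a new leg $j$ to the position $i$. The triangle identity for duals then removes the $j$th pair, and leaves a factor $\varphi_i^d$. Hence
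$$
B_m=S_{\wedge^mV,v}-\varphi_i^dB_{m-1}.
$$
We have $B_0=1$, and $B_r=0$ because $\wedge^{r+1}V=0$.
\end{proof}

\subsection{Specialization}

\begin{void}
Write $\Hs:=\Hs_{I,W}$. Let $Y$ be the perfection of $U^I_{\bar k}$, and let $\xi$ be a geometric generic point of $Y$. The partial Frobenii give an action of $\Z^I$ on $(Y,\Hs)$.

Call a geometric point of $Y$ \emph{general} if each of its coordinates lies over the generic point of $U$. The orbit of a general point is a product of infinite sets, so it is Zariski dense.

The next argument follows \cite[\S8]{Laf} and \cite[\S1]{Xu2}, with $\TT$ in place of the Hecke algebra.
\end{void}

\begin{prop}\label{special}
The stalk $\Hs_\xi$ is a filtered union of subspaces $M$ with two properties. Each $M$ is stable under monodromy and the partial Frobenii. Each $M$ is a finite module over a finitely generated subalgebra of $\TT$.

Moreover, for every general point $y$, every specialization map $\Hs_y\to\Hs_\xi$ is bijective.
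\end{prop}

\begin{proof}
We may assume that $W=\boxtimes V_i$. The sheaf $\Hs$ is the union of its constructible subsheaves $\F$. Write $\F^n$ for the translate of $\F$ by $n\in\Z^I$.

Let $v\in Y(\bar k)$. Its stabilizer $\Z^I_v$ has finite index in $\Z^I$. By Lemma \ref{CH}, there are a finitely generated subalgebra $R\subset\TT$ and a finite sum $\F'$ of translates of $\F$ such that
\begin{equation}\label{eq-finite}
(\F^n)_v\subset R\cdot\F'_v\qquad\text{for all }n\in\Z_v^I.
\end{equation}

\emph{Finiteness and surjectivity.} Choose $v$ at which $\F$ is lisse. Then \eqref{eq-finite} gives $\F^n_\xi\subset R\cdot\F'_\xi$ for $n\in\Z^I_v$. After adding finitely many translates to $\F'$, we obtain
$$
M:=\sum_{n\in\Z^I}R\cdot\F^n_\xi=R\cdot\F'_\xi.
$$
This proves the first claim. Replacing $\F'$ by a translate does not change $M$. Since the orbit of $y$ is dense, we may thus assume that $\F'$ is lisse at $y$. Then $M$ lies in the image of $\Hs_y$.

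\emph{Injectivity.} Suppose that $a\in\F_y$ is nonzero and dies at $\xi$. Let $j$ be the inclusion of a dense open set on which $\F$ is lisse. Since $Y$ is normal, $a$ lies in the kernel of $\F\to j_*j^*\F$. Replace $\F$ by this kernel, whose support is nowhere dense.

Choose a closed point $v$ in the closure of $y$ at which the restriction of $\F$ to that closure is lisse. Then $a$ is the germ of a section $m\in\F_v$ over the strict henselization at $v$. By \eqref{eq-finite}, the translates of $m$ under $\Z_v^I$ all vanish outside the support of $\F'$, which is nowhere dense. But they are nonzero at the corresponding translates of $y$, which are dense. This is a contradiction.
\end{proof}

\subsection{Galois action}

\begin{void}
Let $\bar\eta=\operatorname{Spec}\bar F$. Let $\bar\eta^I$ be its $I$-fold product over $\bar k$, a normal integral scheme. Take $\xi$ to be a geometric generic point of $\bar\eta^I$.

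An element of $\Weil_F$ acts $\bar k$-linearly on $\bar\eta$ once it is corrected by a power of the absolute Frobenius. So $\Weil_F^I$ acts on $\bar\eta^I$, covering the action of $\Z^I$ on $Y$. Let $\mathrm{FWeil}$ be the group of lifts of these automorphisms to $\xi$. It acts on $\Hs_\xi$.

We use Drinfeld's lemma in the following form \cite[Lemma 3.2.10]{Xu1}; see also \cite[\S1.2]{Xu2}. \emph{A finite-dimensional $E$-representation of $\mathrm{FWeil}$ that is continuous on geometric monodromy factors through $\Weil_F^I$.}
\end{void}

\begin{void}\label{HIW}
Let $J\subset\TT$ be the annihilator of $C$. It has finite codimension. Define
$$
\HH_{I,W}:=\{a\in(\Hs_{I,W})_\xi:Ja=0\}.
$$
By Proposition \ref{ST} and Lemmas \ref{span} and \ref{cusp}, we have $\HH_{\emptyset,\mathbf 1}=C$.

For $M$ and $R$ as in Proposition \ref{special}, the $J$-torsion of $M$ is a finite module over $R/(R\cap J)$. So it is finite-dimensional. By Drinfeld's lemma, $\HH_{I,W}$ is a union of finite-dimensional continuous representations of $\Weil_F^I$.

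Let $y$ be a geometric point of $\bar\eta^I$. By normality, any two specializations from $\xi$ to $y$ in $\bar\eta^I$ differ by an element of the kernel of $\mathrm{FWeil}\to\Weil_F^I$. So Proposition \ref{special} identifies the $J$-torsion of $\Hs_y$ with $\HH_{I,W}$, independently of choices. These identifications are equivariant and compatible with specialization. Applying them along $\bar\eta^{I'}\to\bar\eta^I$, we see from fusion that $\HH_{I,W}$ is natural in $I$.
\end{void}

\begin{void}
Let $v\in Y(\bar k)$. Choose places of $\bar F$ above its coordinates, with valuation rings $O_i$. Choose a specialization $\spe:\Hs_v\to\Hs_\xi$ through the normal scheme $\operatorname{Spec}\bigotimes_{\bar k}O_i$.

Let $\gamma_i\in\Weil_F$ fix the $i$th place and have degree $n_i$. By normality, $\gamma=(\gamma_i)$ has a lift to $\mathrm{FWeil}$ that respects this specialization. Hence
\begin{equation}\label{eq-local}
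\gamma\cdot\spe(m)=\spe\Bigl(\prod_i\varphi_i^{n_i}\,m\Bigr)\qquad\text{whenever }\spe(m)\in\HH_{I,W}.
\end{equation}
\end{void}

\begin{lem}\label{galois}
The action of $\Weil_F^I$ on $\HH_{I,W}$ extends continuously to $\Gal_F^I$.
\end{lem}

\begin{proof}
The space $\HH_{I,W}$ is a union of finite-dimensional subspaces $M$ stable under $\TT$ and $\Weil_F^I$. Each $M$ lies in the stalk of a constructible subsheaf, so it lies in $\spe(\Hs_v)$ for some $v$. By \eqref{eq-local}, a Frobenius element at $v_i$ satisfies the equation of Lemma \ref{CH} on $M$.

The coefficients of this equation act through $\TT/J$, so their eigenvalues occur on $C$. There they are Hecke operators with integral values, by Proposition \ref{ST}. They preserve the lattice of integral cusp forms, so their eigenvalues are integral. The same holds for the inverse of the constant term.

The eigenvalues of the Frobenius element on $M$ are therefore $\ell$-adic units. Each factor $\Weil_F$ thus has relatively compact image, and its action extends to $\Gal_F$.
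\end{proof}

\subsection{Excursion operators}

\begin{void}
Let $w\in W$ and $w^*\in W^*$ be invariant under the diagonal $H$, and let $\gamma\in\Gal_F^I$. The \emph{excursion operator} is the composite
$$
C\xrightarrow{w}\HH_{\{0\},W}=\HH_{I,W}\xrightarrow{\gamma}\HH_{I,W}=\HH_{\{0\},W}\xrightarrow{w^*}C.
$$
We now quote the purely algebraic part of Lafforgue's work \cite[\S\S10--11, \S12.3.4]{Laf}.
\end{void}

\begin{thm}[V.~Lafforgue]\label{excursion}
Suppose given $E$-linear functors $W\mapsto\HH_{I,W}$ from $\Rep(L^I)$ to unions of finite-dimensional continuous representations of $\Gal_F^I$. Assume that they are natural in $I$ and $\Rep(\Gamma^I)$-linear, and that $C=\HH_{\emptyset,\mathbf 1}$ is finite-dimensional.

Then the excursion operator depends only on $\gamma$ and the function $f(g)=\langle w^*,gw\rangle$ on $L^I$. These operators $S_{f,\gamma}$ generate a commutative algebra. Each $\Ql$-valued character of this algebra has the form
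$$
S_{f,\gamma}\mapsto f((\sigma(\gamma_i))_i)
$$
for a unique $H(\Ql)$-conjugacy class of continuous semisimple homomorphisms $\sigma:\Gal_F\to L(\Ql)$ over $\Gamma$. This class is defined over a finite extension of $E$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
The hypotheses of Theorem \ref{excursion} hold by \S\ref{properties}, \S\ref{HIW} and Lemma \ref{galois}. Let $\mathbf H_{D,[\sigma]}$ be the generalized eigenspaces of the excursion operators on $C\otimes\Ql$. They do not change when $E$ or $\Gamma$ is enlarged.

Let $(V,u,v)$ be as in \S\ref{huv}. Take $W=V\boxtimes V^*$ and $w=u$, and let $w^*$ be the counit. Then $f(g_1,g_2)=\Tr(g_1ug_2^{-1})$. Creation and annihilation are defined along the whole diagonal. So for any place above $v$, they commute with specialization from $(v,v)$ through the diagonal point of $\bar\eta^2$. By \eqref{eq-local}, we obtain
$$
S_{f,(\gamma\iota,1)}=S_{f,(\gamma,1)},\qquad S_{f,(\Fr_x,1)}=S_{V,u,v},
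$$
for all $\gamma\in\Gal_F$ and all $\iota$ in the inertia group of the place.

Take $V$ faithful and $u=1$. The first identity gives $\Tr\sigma(\gamma\iota)=\Tr\sigma(\gamma)$ for all $\gamma$. Since $V$ is a semisimple representation of $\Gal_F$, this forces $\sigma(\iota)=1$. So $\sigma$ defines a section of ${}^LH\to\pi_1(U)$. This proves (1).

By the second identity and Proposition \ref{ST}, the only eigenvalue of $h_{V,u,v}$ on $\mathbf H_{D,[\sigma]}$ is $\Tr(\sigma(\Fr_x)u)$. By Lemma \ref{span}, the spherical Hecke algebra acts on $C$ through the commutative algebra $\TT$. Identify $\Ql$ with $\mathbf C$. The adjoint of $h$ for the Petersson product is $g\mapsto\overline{h(g^{-1})}$, which lies in the same algebra. So the Hecke operators are normal, and they act on $\mathbf H_{D,[\sigma]}$ by scalars.

Both sides of (2) are additive in $V\in\Rep({}^LH_x)$, and they scale in the same way under unramified twists. Hence (2) follows from \S\ref{huv}.

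Finally, let $D\subset D_1$. Away from $D_1$, the map between the two stacks of Shtukas is finite \'etale. Pullback along it respects the structures of \S\ref{properties}, and it carries cusp forms to cusp forms. It therefore commutes with the excursion operators. This proves (3).
\end{proof}

\appendix

\section{Related works}

\subsection{The local theorem}

\begin{void}
The twisted Satake equivalence goes back to Finkelberg and Lysenko \cite{FL} and to Reich \cite{Re}, who saw that a fiber functor requires a $\hat Z_H$-grading. Gaitsgory and Lysenko \cite{GL} gave its general formulation. The closest earlier work is Zhao's \cite{Zh}, which we cite in its updated arXiv version.

Zhao proves semisimplicity by parity vanishing in monodromic affine Hecke categories, following Lusztig and Yun. He also records a second proof, due to Gaitsgory, which uses the decomposition theorem, the grading and the root datum. Proposition \ref{standard} needs none of these.

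His grading comes from a family of $L^+G_\ad$-equivariant structures on $\G$. His root datum and pinning come from torsors on Mirkovi\'c--Vilonen cycles in semisimple rank one. Section 4 replaces those arguments. The auxiliary group $\widetilde G$ and the trivialization of \S\ref{trivialization} are his. What we add is the group $G'$ and Lemma \ref{weights}.
\end{void}

\begin{void}
Dhillon, Li, Yun and Zhu \cite{DLYZ} prove a much stronger derived equivalence at a point, using Soergel bimodules. It recovers the abelian equivalence as a monoidal one. Theorem \ref{A} also needs the symmetry and the variation along the curve. Park \cite{Pa} takes the equivalence of \cite{Re,Zh} as input for a spectral action in the Betti setting.
\end{void}

\subsection{The global theorem}

\begin{void}
The plan of Part 2 is that of \cite[\S14]{Laf}, and the untwisting of the coefficients on Shtukas appears there and in \cite{Zh}. Deducing ``$S=T$'' from local terms of Frobenius is close to the argument of Xiao and Zhu \cite[\S6]{XZ}. The formulation of Proposition \ref{special} by finite modules is Xue's \cite{Xu2}. The proofs in \cite{Laf,Zh} use ``$S=T$'' with arbitrary legs. Defining $\HH_{I,W}$ through $\TT$ makes that unnecessary.
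\end{void}

\end{document}
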